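\documentclass[prl,a4paper,onecolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Perpetual coarsening of meandering steps:\\
rigorous bounds for the conserved Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conserved Kuramoto-Sivashinsky equation describes step meandering
near threshold on surfaces such as Si(001). Its coarsening has been
inferred from simulations and scaling arguments. We bound this
coarsening rigorously from both sides, uniformly in the system size.
The meander amplitude grows at most as $t$ and its lateral size at
most as $t^{1/2}$. For a step with random kinks, coarsening is never
interrupted: with high probability, and in time average, the amplitude
grows at least as $t^{1/4}$ and the size at least as $t^{1/8}$. We
also prove that every periodic steady meander is unstable to the
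pairing of its cells, with a rate asymptotic to $6.97/\lambda^2$ at
large wavelength $\lambda$.
\end{abstract}

\maketitle

A vicinal surface exposed to a molecular beam grows by the advance of
its atomic steps. The steps often lose their straight shape, and the
resulting meanders pattern the surface on the nanometer scale
\cite{jeong,bales}. The period of this pattern is set at first by a
linear instability. Whether it persists or keeps increasing is decided
by the nonlinear dynamics.

Several outcomes are known, among them chaos with a bounded cell size
\cite{bena}, unlimited growth at a frozen wavelength \cite{pierre},
and coarsening that stops at a finite scale \cite{danker}. Frisch and
Verga \cite{fv} found that the alternation of diffusion anisotropy and
step stiffness on Si(001) destabilizes the steps, and that the meander
obeys the conserved Kuramoto-Sivashinsky (CKS) equation. From
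simulations and a similarity ansatz they concluded that the step forms
parabolic arcs of width $t^{1/2}$ and height $t$. With an added
dispersive term, the same equation describes step bunches and sand
ripples \cite{gillet,csahok}.

Later work supports this picture. The steady states have been
described \cite{vaia,pba}, their junctions have been modeled as
coalescing particles \cite{pba}, and their phase diffusion coefficient
has been computed numerically \cite{nicoli}. To obtain a growth law,
these approaches assume that the step stays close to steady profiles.
Rigorous results concern weak solutions and absorbing sets on a fixed
interval \cite{stein}, and regularity criteria for the equation
without its destabilizing term \cite{blomker,ozanski}. Global
regularity is open. The Kohn-Otto method \cite{kohn,li} bounds
coarsening from above, but it needs a free energy, and none is known
for the CKS equation. To our knowledge it has not been proved that
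this equation coarsens at all.

In this Letter, we prove that it does, and we bound the rate from both
sides. After stating the bounds, we solve the linear problem of cell
pairing, whose time scale is proportional to $\lambda^2$ with a
constant that we determine. We then treat the full nonlinear
evolution. A local inequality shows that steep meanders must be wide,
and this turns the exponents of Ref.~\cite{fv} into upper bounds. An
exact formula for the unstable modes shows that the initial roughness
forces the meanders to become steep. We end with the questions that
remain open.

In Ref.~\cite{fv} the meander amplitude satisfies
$u_t=-\partial_y^2[a_0u+u_{yy}+(f/12)u_y^2]$. Here
$a_0=f\alpha(f\alpha+12\delta)/48>0$, and $f$, $\alpha$, $\delta$
measure the flux, the anisotropy and the stiffness difference. With
$y$, $t$, $u$ in units of $a_0^{-1/2}$, $a_0^{-2}$, $6/f$, this
becomes
\begin{equation}\label{cks}
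 u_t=-\partial_y^2\left(u+u_{yy}+\tfrac12u_y^2\right).
\end{equation}
We take a smooth initial step $u_0$ with $L$-periodic slope and
$|u_0''|\le1$, and denote the average over a period by
$\langle\cdots\rangle$. A mean tilt $m=\langle u_0'\rangle$ is
allowed. It adds a third derivative to the equation for $u-my$, so the
dispersive equation of Refs.~\cite{gillet,csahok} is included. By a
solution we mean any of the global weak solutions constructed below
from Eq.~(\ref{reg}). They coincide with the classical solution as
long as the latter exists.

We average over times of order $T$ by
$[g]=T^{-1}\int_0^\infty e^{-t/T}g(t)\,dt$. The amplitude, the slope
and the initial slope scale are
\begin{equation}
 D^2(t)=\langle(u-u_0)^2\rangle,\qquad
 S^2(T)=[\langle u_y^2\rangle],\qquad
 S_0^2=1+\langle u_0'^2\rangle .
\end{equation}
Let $w^2$ be the variance of $u$ on the window $|y-y_0|\le R$. Its
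average $w_R^2$ over $y_0$ is the usual squared local width. We define
the lateral size of the meanders by
\begin{equation}\label{ell}
 \ell(T)=\sup\{R>0:\ [w_R^2]\ge\theta R^2S^2\},
\end{equation}
where $\theta\le1/4$ is a numerical constant fixed below. Thus $\ell$
is the distance over which the slope stays coherent. A pattern of
period $\lambda$ has $w_R^2\le(\lambda/2\pi)^2\langle u_y^2\rangle$,
and hence $\ell\le\lambda/(2\pi\sqrt\theta)$ whatever its amplitude.

Finally, fix a smooth even function $h$ supported in $2\le|k|\le4$,
with $h(3)=1$. The initial roughness at wavelengths of order $\sqrt T$
is
\begin{equation}
 B(T)=\langle|\Pi_Tu_0|\rangle,\qquad
 \Pi_Tu_0=\sum_q h(q\sqrt T)\,\hat u_q(0)\,e^{iqy},
\end{equation}
where $\hat u_q$ are the Fourier coefficients of $u-my$. The letters
$c$ and $C$ denote positive constants independent of $L$, $T$, $R$ and
$u_0$.

Our main result is that every solution satisfies, for all $L$ and all
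$T\ge32$,
\begin{gather}
 S^2\le C(T+S_0^2),\qquad D^2(T)\le CT(T+S_0^2),\label{upper}\\
 S^2\ge c\,B(T).\label{lower}
\end{gather}
Moreover, there is a constant $C_*$ such that, whenever the meander
has developed to $S\ge C_*S_0$,
\begin{equation}\label{size}
 c\,S\le\ell\le C\,T^{1/2},\qquad
 c\,S^2\le[D^2]^{1/2}\le C\,T .
\end{equation}

Steady states exist, so a growing lower bound cannot hold for all
initial steps. It does hold for a step that wanders like a random
walk, as an isolated step does at equilibrium \cite{jeong}. Let $L$ be
an integer and
\begin{equation}\label{kinks}
 u_0'(y)=\gamma\sum_j n_j\,g(y-j).
\end{equation}
The kinks $n_1,\dots,n_L=\pm1$ are independent, unbiased and repeated
periodically. The fixed smooth function $g\ge0$ is supported in
$(0,1)$ and has unit integral, and $0<\gamma\le1/\max|g'|$ may be
arbitrarily small. Then for any $T_1$, with probability at least
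$1-Ce^{-cL/\sqrt{T_1}}$,
\begin{equation}\label{random}
 c\,\gamma^{1/2}T^{1/8}\le\ell\le C\,T^{1/2},\qquad
 c\,\gamma\,T^{1/4}\le[D^2]^{1/2}\le C\,T
\end{equation}
simultaneously for all $C\gamma^{-4}\le T\le T_1$. The probability is
close to one as long as $T_1\ll L^2$, that is, until the size of the
system is felt.

We begin with the linear stability of a nonconstant periodic steady
state $U$ of minimal period $\lambda=2a$. The quantity $U+U''+U'^2/2$
is constant, so $1+U''$ is a multiple of $e^{-U}$ \cite{pba}. The
multiple is positive, as one sees at a minimum of $U$. Writing
$1+U''=e^X$ and $p=-U'$, we obtain the oscillator
\begin{equation}\label{toda}
 X'=p,\qquad p'=1-e^X .
\end{equation}
We place a crest at $y=0$, where $X=X_0<0$, and the next valley at
$y=a$. Then $U$ is even about both points, and $p$ is positive and
concave on $(0,a)$. A perturbation $e^{\sigma t}v(y)$ that raises and
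lowers the cells alternately is even about $0$ and odd about $a$:
\begin{equation}\label{lin}
 \sigma v=-\nu'',\qquad \nu=v''-pv'+v,\qquad
 v'(0)=\nu'(0)=v(a)=\nu(a)=0 .
\end{equation}
We show that this problem always has a solution with $\sigma>0$, and
that
\begin{equation}\label{rate}
 \sigma\lambda^2\longrightarrow4\Lambda_*\simeq6.97
 \qquad(\lambda\to\infty),
\end{equation}
with $\Lambda_*$ defined by Eq.~(\ref{series}) below.

The equation $\nu=0$ is solved by $p$, and by a function $Y$ with
$Y(0)=1$ and $Y'(0)=0$. Their Wronskian is $p'Y-pY'=\omega e^X$, where
$\omega=e^{-X_0}-1$. We claim that $Y'<0$ on $(0,a]$. The operator
$\mathcal Mj=(e^{-X}j')'+j$ satisfies
\[
 \mathcal MY'=0,\qquad
 \mathcal M(pe^{X/3})=-\tfrac29\,p^3e^{-2X/3}.
\]
Since $Y''(0)=-1$, the function $Y'$ starts negative. If it had a
first zero $b\in(0,a]$, Green's identity would give the contradiction
$0<\int_0^bY'\mathcal M(pe^{X/3})\,dy=-(pe^{-2X/3}Y'')(b)\le0$.
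Consequently $Q=-e^{-X}Y'/\omega$ is positive on $(0,a]$, and
\begin{equation}\label{Q}
 Q'=e^{-X}Y/\omega,\qquad p'Q'+pQ=1,\qquad Q(0)=0 .
\end{equation}

When $\nu$ is the indicator function of $[0,b]$, the second equation
in (\ref{lin}), with $v'(0)=v(a)=0$, has the $C^1$ solution
\begin{equation}\label{green}
 G_b(y)=\begin{cases}1-d_bY(y),&y\le b,\\ Q(b)\,p(y),&y\ge b,\end{cases}
 \qquad d_b=\frac{e^{-X(b)}-1}{\omega}<1 .
\end{equation}
It is monotone on $[0,b]$ and positive at both ends of this interval,
so it is positive on $[0,a)$. Let $Z(\xi)$ be the mean of $v$ over
$[0,a\xi]$. Then $\nu(y)=\sigma\int_y^abZ(b/a)\,db$, and superposing
the solutions (\ref{green}) reduces (\ref{lin}) to
\begin{equation}\label{kernel}
 Z(\xi)=\sigma a^2\int_0^1k_a(\xi,\beta)Z(\beta)\,d\beta,\qquad
 k_a(\xi,\beta)=\frac\beta\xi\int_0^\xi G_{a\beta}(a\xi')\,d\xi' .
\end{equation}
By Jentzsch's theorem \cite{schaefer}, a bounded positive kernel has
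exactly one eigenvalue with a positive eigenfunction, namely its
spectral radius $r_a>0$. Every periodic steady state is therefore
unstable, with $\sigma=1/(a^2r_a)$.

Now let $a\to\infty$. The energy $E=p^2/2+e^X-1-X$ of the oscillator
diverges, and $X(a)\sim\ln E$. Since $p^2$ is a concave function of
$X$, the part of $[0,a]$ where $X\ge-M$ has length at most
$2(X(a)+M)/p|_{X=-M}$. This tends to zero for each fixed $M$. Hence
$p'\to1$ uniformly on $[0,\beta a]$ for each $\beta<1$. On such an
interval Eq.~(\ref{Q}) gives
\[
 Q(b)=\int_0^b\frac{dy}{p'(y)}\exp\Big(-\int_y^b\frac{p}{p'}\Big).
\]
Here $p/p'\ge y$ by concavity, and $p/(yp')\to1$ uniformly. It follows
that $bQ(b)\to1$ at $b=\beta a$, and that $bQ(b)\le4$ for $b\le a/2$
and large $a$. In particular $Q(a/4)>Q(a/2)$. As $Q'$ has the sign of
the decreasing function $Y$, $Q$ decreases beyond $a/2$, and so
$bQ(b)\le8$ on all of $[0,a]$. Together with $p\le y$ and
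$d_b\ge-1/\omega$, this gives $\beta G_{a\beta}\le8$. Also
$d_{a\beta}\to0$, so that $G_{a\beta}(a\xi)\to\max(1,\xi/\beta)$. By
dominated convergence $k_a$ converges in the Hilbert-Schmidt norm, and
$r_a$ tends to the spectral radius of the limit.

With $\Lambda=\sigma a^2$, the limiting problem reads $v-\xi v'=\nu$,
$\nu''=-\Lambda v$, $\nu(1)=0$, with $v$ even. It is solved by
$v=\sum v_n\xi^{2n}$, where $v_0=1$ and
$v_{n+1}=\Lambda v_n/\{(2n+2)(2n+1)^2\}$, provided
\begin{equation}\label{series}
 \sum_{n\ge1}(2n-1)v_n=\frac\Lambda2+\frac{\Lambda^2}{24}
 +\frac{\Lambda^3}{2160}+\frac{\Lambda^4}{604800}+\dots=1 .
\end{equation}
Indeed, termwise integration gives
$v(\xi)=-\int_0^1\max(1,\xi/\beta)\,\nu'(\beta)\,d\beta$.
Equation~(\ref{series}) has a single positive root,
$\Lambda_*\simeq1.742$. The corresponding eigenfunction is positive,
which proves (\ref{rate}).

For comparison, the cell widths in the particle model of
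Ref.~\cite{pba} obey
$\dot\lambda_i=\lambda_{i+1}^{-1}+\lambda_{i-1}^{-1}-2\lambda_i^{-1}$,
which gives $\sigma\lambda^2=4$ for this mode. That model has the
right exponent but not the right constant. It treats the arcs as
rigid, whereas the true mode changes their curvature.

We turn to the nonlinear evolution, where no closeness to a steady
state is assumed. To work with smooth functions we regularize the
equation as
\begin{equation}\label{reg}
 u_t=-\partial_y^2\left(u+u_{yy}+\tfrac12u_y^2\right)
 +\varepsilon\,\partial_y(u_y^5),\qquad 0<\varepsilon\le1 .
\end{equation}
Multiply by $z=u-u_0$, and use $\langle u_y^2u_{yy}\rangle=0$,
$|u_0''|\le1$ and Young's inequality. The result is
\begin{equation}\label{energy}
 \frac{d}{dt}D^2+\langle u_{yy}^2\rangle+\varepsilon\langle u_y^6\rangle
 \le4\langle u_y^2\rangle+S_0^2+C\varepsilon\langle u_0'^6\rangle .
\end{equation}
Since $\langle z_y^2\rangle\le D\langle z_{yy}^2\rangle^{1/2}$,
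Gronwall's lemma bounds $z$ in $L^\infty_tL^2\cap L^2_tH^2$ and
$\varepsilon u_y^6$ in $L^1_{t,y}$, on finite time intervals and
uniformly in $\varepsilon$. By interpolation $\|z\|_\infty$ is bounded
in $L^8_t$.

The nonlinearity is locally Lipschitz from $H^2$ to $H^{-1}$, a loss
of fewer than four derivatives. The solution therefore stays smooth as
long as $z$ is bounded in $H^2$. Let $\|\cdot\|$ be the $L^2$ norm.
Testing (\ref{reg}) with $-u_{yy}$, and using
$u_y^2\le10\varepsilon u_y^4+C_\varepsilon$, gives
\[
 \frac d{dt}\|u_y\|^2+\|u_{yyy}\|^2\le C_\varepsilon\|u_{yy}\|^2 .
\]
By interpolation, $J=1+\|u_{yy}\|_\infty^2+\|u_y\|_\infty^8$ is then
integrable in time. Testing with $u_{yyyy}$ gives
$\frac d{dt}\|u_{yy}\|^2\le CJ\|u_{yy}\|^2$, so (\ref{reg}) has a
global smooth solution.

By the Aubin-Lions lemma, along a sequence $\varepsilon\to0$ the
function $z$ converges strongly in $L^2_tH^1$, and weakly in $L^2$ at
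each time. The limits are the weak solutions of (\ref{cks}) announced
above. Continuous dependence on $\varepsilon$ identifies them with the
classical solution while it exists. From (\ref{energy}) they inherit
\begin{equation}\label{D}
 D^2(t)\le\int_0^t\big(4\langle u_y^2\rangle+S_0^2\big)dt',
 \qquad\text{hence}\qquad [D^2]\le T(4S^2+S_0^2).
\end{equation}
Poincar\'e's inequality applied to $u_0$ gives $w_R\le D+RS_0$, and
therefore
\begin{equation}\label{width}
 [w_R^2]\le8TS^2+2(T+R^2)S_0^2 .
\end{equation}

The central step is an inequality in the opposite direction. For all
$R\ge1$,
\begin{equation}\label{key}
 S^2\le C_1\left\{R^2+\frac{[w_R^2]}{R^2}+\frac{R^3(R+S_0)}{T}\right\},
\end{equation}
with a numerical constant $C_1\ge2$. It says that a slope much larger
than $R$ cannot be carried for long by oscillations shorter than $R$.

The nonlinear term drops out of the balance of $u^2$, but it
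dissipates functions of $u$ whose third derivative is positive.
Exponential functionals of this kind appear in
Refs.~\cite{stein,blomker}, and a localized quadratic balance in
Ref.~\cite{ozanski}. Entropies of the inviscid equation were used for
the ordinary Kuramoto-Sivashinsky equation in Ref.~\cite{giacomelli}.
Here we use a nearly quadratic function and let its vertical scale
follow the local amplitude, in the spirit of intrinsic scaling
\cite{dibenedetto}.

Put $\rho(s)=(1+s^2)^{1/2}$, and define $\phi$ by
$\phi(0)=\phi'(0)=0$ and
\begin{equation}
 \phi''(s)=\psi(s)=1+\int_{-\infty}^s\rho(r)^{-7/6}dr .
\end{equation}
Then $1\le\psi\le C$, $|\phi'|\le C|s|$, $\psi'=\rho^{-7/6}$ and
$|\psi''|\le\frac7{12}\psi'$. On the window $y=y_0+R\eta$,
$|\eta|\le1$, let $\zeta=1-\eta^2$, $\chi=\zeta^{32}$ and
$\chi_0=\int\chi$. Integrals without limits are taken over this range
of $\eta$, and a prime differentiates a function with respect to its
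own argument. Define
\begin{equation}\label{N}
 N(y_0,t)=\min_{\mu\in\mathbb R,\ A\ge R^2}
 A\left\{1+\int\chi\,\phi(s)\right\},\qquad s=\frac{u-\mu}{A}.
\end{equation}
The minimum is attained, and from now on $\mu$ and $A$ denote a
minimizer. Comparison with the mean of $u$ on the window and with the
scale $R^2+w$ gives
\begin{equation}\label{A}
 A\le N\le C(R^2+w).
\end{equation}
Increasing $A$ cannot lower (\ref{N}), so
$\int\chi(s\phi'-\phi)\le1$. Since $s\phi'-\phi\ge s^2/2$, we have
\begin{equation}\label{norm}
 \int\chi s^2\le2 .
\end{equation}
Varying $\mu$ gives $\int\chi\phi'(s)=0$, so $\mu$ is one of the
values taken by $u$ on the window.

For a solution of (\ref{reg}), $N$ is locally Lipschitz in $t$.
Because it is a minimum, its derivative is almost everywhere at most
the derivative $\int\chi\phi'(s)u_t$ computed at frozen $\mu$ and $A$.
Integrating by parts, we find
\begin{equation}\label{Ndot}
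 \partial_tN\le\frac{A^2}{R^4}\,I+\mathcal E,\qquad
 I=\frac{R^2}{A}I_1+\frac1AI_2+I_3,
\end{equation}
where $\mathcal E$ comes from the regularization, and the three terms
of (\ref{cks}) contribute
\begin{align*}
 I_1&=\int\big(\chi\psi s'^2+\chi'\phi's'\big),\\
 I_2&=-\int\big\{\chi\psi s''^2+(2\chi'\psi s'+\chi''\phi')s''\big\}
      +\frac13\int\big(\chi\psi''s'^4+\chi'\psi's'^3\big),\\
 I_3&=-\frac13\int\chi\psi's'^4-\frac56\int\chi'\psi s'^3
      -\frac12\int\chi''\phi's'^2 .
\end{align*}

Both coefficients $R^2/A$ and $1/A$ are at most one. The quartic terms
in $I$ therefore add up to at most $-\frac5{36}\int\chi\psi's'^4$.
Completing the square in $s''$ bounds the first term of $I_2$ by
$C\int(\zeta^{30}s'^2+\zeta^{28}\rho^2)$. These two integrands, all
the remaining ones, and also $\chi s'^2$, are bounded by multiples of
$\zeta^{28+j}\rho^{3-j}|s'|^j$ with $0\le j\le3$. Setting
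$x=\zeta|s'|/\rho$ and maximizing over $x\ge0$, we obtain
\begin{equation}\label{young}
 I+\int\chi s'^2\le
 \int\zeta^{28}\rho^3\Big\{C(1+x^3)-\tfrac5{36}\rho^{-1/6}x^4\Big\}
 \le C\int\zeta^{28}\rho^{7/2}.
\end{equation}
Now $\zeta^{28}\rho^{7/2}=(\chi\rho^2)^{7/8}\rho^{7/4}$. By
(\ref{norm}) and H\"older's inequality, the last integral is at most
$C\max\rho^{7/4}$. Equation~(\ref{norm}) also provides a point where
$s^2\le2/\chi_0$, so $\max\rho\le C+(2\int s'^2)^{1/2}$. Since
$7/4<2$, Young's inequality yields
\begin{equation}
 I\le-\int\chi s'^2+\frac{\chi_0}{4}\int s'^2+C .
\end{equation}
We insert this in (\ref{Ndot}), use $s'=Ru_y/A$ and (\ref{A}), and
average over $y_0$. After averaging, the positive gradient term is
half of the negative one, which leaves
\begin{equation}\label{diff}
 R^2\frac{d}{dt}\langle N\rangle+\frac{\chi_0}{2}\langle u_y^2\rangle
 \le C\Big(R^2+\frac{w_R^2}{R^2}\Big)+R^2\langle\mathcal E\rangle .
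\end{equation}

It remains to remove the error
$\mathcal E=-(\varepsilon/R)\int(\chi\psi s'+\chi'\phi')u_y^5$. Its
first part is nonpositive. In the second part, $|s|$ is at most the
oscillation of $u$ on the window, so
\[
 \langle\mathcal E\rangle\le C\varepsilon
 \big(\|z\|_\infty+R\|u_0'\|_\infty\big)\langle|u_y|^5\rangle .
\]
By the bounds that follow (\ref{energy}), the integral of the right
side over any fixed interval $[0,t_1]$ is $O(\varepsilon^{1/6})$. We
multiply (\ref{diff}) by $e^{-t/T}/T$ and integrate over $[0,t_1]$.
Since $N\ge0$, the first term contributes at least
$-R^2\langle N\rangle_{t=0}/T\ge-CR^3(R+S_0)/T$. Letting
$\varepsilon\to0$ proves (\ref{key}) with the time averages truncated
at $t_1$. Letting $t_1\to\infty$ proves it as stated.

The upper bounds now follow. Inequality (\ref{width}) also holds for
the truncated averages, which are finite. Insert it in (\ref{key})
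with $R^2=16C_1T$. The right side becomes at most
$S^2/2+C(T+S_0^2)$. Absorbing $S^2/2$ and letting $t_1\to\infty$ gives
$S^2\le C_2(T+S_0^2)$. Equation~(\ref{D}) then gives
$D^2(T)\le T(4eS^2+S_0^2)$, and (\ref{upper}) is proved.

To prove (\ref{size}), fix $\theta=1/(2C_1)$. Choose $\kappa>0$ with
$\kappa^2(1+4C_2\kappa^2)\le\theta$, and set
$C_*=\max(\sqrt{2C_2},1/\kappa,2/\sqrt\theta)$. If $S\ge C_*S_0$, then
$S^2\le2C_2T$, and $R=\kappa S$ satisfies $R\ge S_0\ge1$. For this
$R$, the first and third terms in the braces of (\ref{key}) add up to
at most $\theta S^2$. Hence $[w_R^2]\ge\theta R^2S^2$, which gives
\[
 \ell\ge\kappa S,\qquad
 [D^2]^{1/2}\ge[w_R^2]^{1/2}-RS_0\ge\tfrac12\kappa\sqrt\theta\,S^2 .
\]
Conversely, (\ref{width}) and $S_0^2\le\theta S^2/4$ show that every
$R$ admitted in (\ref{ell}) has $R^2\le(1+16/\theta)T$. The bound
$[D^2]\le CT^2$ follows from (\ref{D}). This completes the proof of
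(\ref{size}).

We next show why the slope has to grow. With $P=u_y^2/2$ and
$\sigma_q=q^2-q^4$, each Fourier mode obeys
$\partial_t\hat u_q=\sigma_q\hat u_q+q^2\hat P_q$. Modes with
$0<|q|<1$ are linearly unstable, yet by (\ref{upper}) they grow at
most linearly in time. Integrating from $t=\infty$, as in the
Lyapunov-Perron method, we get the exact relation
\begin{equation}\label{sumrule}
 \hat u_q(0)=-q^2\int_0^\infty e^{-\sigma_qt}\,\hat P_q(t)\,dt .
\end{equation}
Each long wave present at $t=0$ must thus be balanced later by a
modulation of the squared slope. Since $P\ge0$, a large modulation
requires a large mean.

To make this quantitative, put $k=q\sqrt T$ and $\tau=t/T$.
Equation~(\ref{sumrule}) gives
$\Pi_Tu_0=-T^{-1}\int_0^\infty K_t*P\,dt$, where $K_t$ has the Fourier
multiplier
\[
 k^2h(k)\exp\{-\tau k^2(1-k^2/T)\}.
\]
For $T\ge32$ we have $k^2(1-k^2/T)\ge2$ on the support of $h$. The
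multiplier and its first two derivatives in $k$ are then bounded by
$C(1+\tau)^2e^{-2\tau}\le Ce^{-\tau}$. On the line it follows that
$|K_t(y)|\le Ce^{-\tau}T^{-1/2}(1+y^2/T)^{-1}$. Hence
$\langle|K_t*P|\rangle\le Ce^{-t/T}\langle P\rangle$ for every $L$,
and integration in time gives (\ref{lower}).

For the random step (\ref{kinks}) we have $|u_0''|\le1$, $S_0^2\le2$,
and
\[
 \Pi_Tu_0(y)=\sum_{j=1}^Ln_jH(y-j),\qquad
 H(y)=\frac\gamma L\sum_{q\ne0}
 \frac{h(q\sqrt T)\,\hat g(q)}{iq}\,e^{iqy},
\]
where $\hat g(q)=\int_0^1ge^{-iqy}dy$. Only $|q|<1$ contributes, and
there $|\hat g|\ge1/2$. For $L\ge C\sqrt T$, discrete orthogonality
gives
\[
 \sum_{j=1}^LH(y-j)^2=\frac{\gamma^2}{L}\sum_{q\ne0}
 \frac{|h(q\sqrt T)\hat g(q)|^2}{q^2}\ge c\gamma^2\sqrt T .
\]
Khintchine's inequality,
$\mathbb E|\sum n_jH_j|\ge(\frac12\sum H_j^2)^{1/2}$, now shows that
$\mathbb EB\ge c\gamma T^{1/4}$.

The multiplier estimate used for $K_t$ also gives
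$\int_0^L|H|\,dy\le C\gamma\sqrt T$. Reversing one kink therefore
changes $B$ by at most $\Delta=C\gamma\sqrt T/L$. The bounded
differences inequality \cite{mcdiarmid} states that
$\mathbb P(B\le\mathbb EB-r)\le\exp\{-2r^2/(L\Delta^2)\}$. Taking
$r=\mathbb EB/2$, we find
\begin{equation}
 \mathbb P\big(B(T)<c\gamma T^{1/4}\big)\le e^{-cL/\sqrt T}.
\end{equation}
We may assume $L\ge C\sqrt{T_1}$, since otherwise the probability
claimed for (\ref{random}) is trivial. Summing over the times
$T=2^{-n}T_1\ge32$ gives a total failure probability of at most
$Ce^{-cL/\sqrt{T_1}}$. Intermediate times are covered because
$S^2(T')\ge S^2(T)/2$ for $T\le T'\le2T$. By (\ref{lower}),
$S^2\ge c\gamma T^{1/4}$ for all $64\le T\le T_1$. Once
$T\ge C\gamma^{-4}$ this implies $S\ge C_*S_0$, and (\ref{size})
yields (\ref{random}).

The general bounds are optimal up to constants in the class of initial
steps considered. Take $u_0=\gamma T\cos(3y/\sqrt T)$, with $\gamma$
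small and fixed. Then $B=2\gamma T/\pi$, while
$S_0^2=1+9\gamma^2T/2$. For large $T$, Eq.~(\ref{lower}) gives
$S\ge C_*S_0$, and $B$, $S^2$, $\ell^2$ and $[D^2]^{1/2}$ are all of
order $T$. In this example, however, the initial step depends on $T$.

In conclusion, the laws $\ell\sim t^{1/2}$ and $D\sim t$ proposed in
Ref.~\cite{fv} hold as upper bounds for the CKS equation, with or
without dispersion and for any system size. For a step with random
kinks, both quantities also grow at least as powers of time. For such
steps this excludes chaos with a bounded slope, a frozen wavelength
and interrupted coarsening. The pairing rate (\ref{rate}) shows that
the elementary coarsening event starts on the time scale $\lambda^2$.
We have not proved that random steps attain the exponent $1/2$: our
lower exponent is $1/8$, and it holds in time average. Nor does
(\ref{lower}) force growth when the heights, rather than the slopes,
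are initially uncorrelated, since $B(T)$ then decays. Closing these
gaps would require showing that a typical step does not linger near
the unstable steady states.

\end{document}
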